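\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Xb}{\overline X}
\newcommand{\Yb}{\overline Y}
\newcommand{\VV}{\mathbb V}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bg}{\boldsymbol\gamma}

\title{Toric quotients of compactified Coxeter varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Xb$ be the smooth compactification of a Coxeter variety. For each rational parabolic subgroup, Muller described the quotient of one affine open subset of $\Xb$ by the rational points of the unipotent radical. We determine the quotient of the whole of $\Xb$. For a Borel subgroup it is a projective toric variety, whose fan is given by a reflection representation of the Iwahori-Hecke algebra. For any other parabolic subgroup it is a normalized base change of this toric variety. These results include the Suzuki and Ree groups, and they extend to the Deligne-Lusztig coverings. For split groups over all but the smallest fields, we show that the smooth torus-fixed points are indexed by Coxeter-sortable elements. Finally, we determine which compactified Deligne-Lusztig varieties have locally toric unipotent quotients, and find that the Coxeter hypothesis is essentially necessary.
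\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Among the varieties introduced by Deligne and Lusztig in \cite{DL}, those attached to Coxeter elements are the best understood. Lusztig's computation of their cohomology in \cite{Lu} rests on a description of their quotients by unipotent groups. The purpose of this paper is to describe the same quotients after compactification.

Let $G$ be a connected reductive group over $k=\overline{\mathbb F}_p$, and let $F$ be a Steinberg endomorphism of $G$, that is, an endomorphism some power of which is a Frobenius morphism. We call $F$-stable subgroups rational. Let $X$ be a Coxeter variety for $(G,F)$, of dimension $r$, and let $\Xb$ be its Bott-Samelson-Demazure-Hansen compactification. Let $P$ be a rational parabolic subgroup, with unipotent radical $U_P$ and relative corank $d(P)$. Lusztig showed that $X/U_P^F\simeq S_P\times\Gm^{d(P)}$, where $S_P$ is a Coxeter variety for $P/U_P$. When $F$ is a Frobenius morphism, Muller proved in \cite{Mu} Theorem 1.4 that this extends to an isomorphism
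\begin{equation}\label{eq:muller}
C_P^*/U_P^F\simeq S_P\times\mathbb A^{d(P)}. \tag{$*$}
\end{equation}
Here $C_P^*\subseteq\Xb$ is the open star of the stratum indexed by $P$. The case of maximal parabolics of $\mathrm{GL}_n$, with the standard Coxeter element, is due to Wang \cite{Wa}.

The open set $C_P^*$ is affine, and it meets only $d(P)$ of the boundary divisors. Our main result, Theorem \ref{thm:main}, treats all of $\Xb$. If $U$ is the unipotent radical of a rational Borel subgroup, it gives an isomorphism
\begin{equation}\label{eq:intro-toric}
\Xb/U^F\simeq\VV(\Sigma) \tag{$**$}
\end{equation}
with the toric variety of an explicit complete simplicial fan $\Sigma$. The maximal cones of $\Sigma$ are the cones $A_w(\mathbb R_{\geq0}^r)$, where $w$ runs over the relative Weyl group $W^F$. Up to sign, $A_w$ is the matrix of the standard basis element $T_w$ in a reflection representation of the Iwahori-Hecke algebra of $G^F$. For general $P$, the projection $X\to S_P$ extends to $\Xb\to\overline{S_P}$, and
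\begin{equation}\label{eq:intro-parabolic}
\Xb/U_P^F\simeq\text{the normalization of }\bigl(\overline{S_P}\times_{\VV(\Sigma_P)}\VV(\Sigma)\bigr)_{\mathrm{red}}, \tag{$*{*}*$}
\end{equation}
where $\Sigma_P$ is the fan attached to $S_P$. This quotient is \textit{locally toric}, by which we mean that it is covered by open subsets that are étale over normal toric varieties. Above $S_P$ it is the product of $S_P$ with a projective toric variety, and \eqref{eq:muller} is one affine chart of this product. Corollary \ref{cor:star} recovers \eqref{eq:muller} in this way, together with the ramification indices along the boundary. Corollary \ref{cor:cover} gives the analogues of \eqref{eq:intro-toric} and \eqref{eq:intro-parabolic} for the compactified Deligne-Lusztig covering of $X$.

The proof occupies Section \ref{sec:proof} and does not use \eqref{eq:muller}. We compute the orders of Lusztig's coordinates along all boundary divisors by restricting principal divisors to the boundary curves. We then show that the resulting cones form a fan, using the conjugacy of the extensions of a valuation to a Galois extension. The idea of reading a fan from the orders of units along a normal crossings boundary comes from geometric tropicalization, see \cite{HKT}.

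Two questions remain after \eqref{eq:intro-toric}. The first is whether the other charts are affine spaces, as in \eqref{eq:muller}. In general they are not. Suppose that $G$ is split over $\mathbb F_q$ and that $q$ exceeds all the coefficients of the positive roots, which holds for all $q$ in type $A$ and for $q\geq7$ in every type. Theorem \ref{thm:sortable} shows that the smooth maximal charts are then indexed by Reading's sortable elements \cite{Re}. They are therefore counted by the Coxeter-Catalan number.

The second question is whether the Coxeter hypothesis can be dropped. Theorem \ref{thm:converse} answers it for every word in the simple reflections and every proper $P$. If $W^F$ is irreducible, the quotient by $U_P^F$ of the compactified Deligne-Lusztig variety is locally toric if and only if the word is a subword of a Coxeter word.

We mention some further related work. For $\mathrm{GL}_n$, Pink and Schieder \cite{PS} identified the quotients by $U^F$ of two smaller compactifications of $X$ with weighted projective spaces. Liu \cite{Li} presents $\Xb$ in type $A$ as a $q$-analogue of the permutohedral variety. He identifies a subring of its Chow ring with the cohomology of a toric orbifold whose polytope is combinatorially a cube. That fan is different from $\Sigma$, but it is built from the same deformed Cartan matrix, which also occurs in \cite{NT}. For split groups, the entries of this matrix were computed as intersection numbers by Muller in \cite{Mu2} Proposition 3.2. Reflection representations of Hecke algebras go back to \cite{CIK}.

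\section{Coxeter varieties and their fans}\label{sec:notation}

Fix a rational Borel subgroup $B=TU$, with $T$ a rational maximal torus, and let $B^-=TU^-$ be the opposite Borel subgroup. Let $\Phi\supseteq\Phi^+\supseteq\Delta$ be the roots, the roots of $B$ and the simple roots, and let $W$ be the Weyl group. The action of $F$ on root subgroups defines a permutation $\phi$ of $\Phi$. Let $\Delta_1,\ldots,\Delta_r$ be its orbits on $\Delta$ and put $R=\{1,\ldots,r\}$. Choose $\alpha_i\in\Delta_i$, with reflection $s_i$ and root parametrization $x_i$, and put $c=s_1\cdots s_r$.

For $I\subseteq R$, let $L_I\supseteq T$ be the Levi subgroup with simple roots $\bigcup_{i\in I}\Delta_i$. We denote its root system by $\Phi_I$ and its Weyl group by $W_I$. Let $P_I=L_IU_I\supseteq B$ and $P_I^-\supseteq B^-$ be the corresponding parabolic subgroups, let $V_I=U\cap L_I$, and let $c_I$ be the subword of $c$ indexed by $I$. In subscripts we write $i$ for $\{i\}$. The integer $q_i=|V_i^F|$ is a power of $p$.

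The group $W^F$ is a Coxeter group, generated by the longest elements $w_i$ of the groups $W_i$. We write $\ell$ for its length function and $w_0$ for its longest element. For $w\in W^F$, we have $w(\Delta_i)\subseteq\Phi^+$ if $\ell(ww_i)>\ell(w)$, and $w(\Delta_i)\subseteq-\Phi^+$ otherwise. Each $w\in W^F$ has a representative $\dot w\in G^F$. The Bruhat decomposition identifies $U^F\backslash G^F/(P_J^-)^F$ with $W^F/W_J^F$.

\subsection{The compactification and its strata}

Let $\mathcal B=G/B^-$, with base point $o$. We put $\mathrm{pos}(go,g'o)=w$ when $g^{-1}g'\in B^-wB^-$. This differs from the convention of \cite{Mu} by conjugation by $w_0$, which permutes the Coxeter elements. For a sequence $\bg=(\gamma_1,\ldots,\gamma_n)$ of simple roots, define
\[
\Xb(\bg)=\{(B_0,\ldots,B_n)\in\mathcal B^{n+1}\mid \mathrm{pos}(B_{j-1},B_j)\leq s_{\gamma_j}\text{ for all }j,\ B_n=F(B_0)\}.
\]
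This $G^F$-variety is smooth and projective of pure dimension $n$. The equations $B_{j-1}=B_j$ define smooth divisors $E_j$ which cross normally. See \cite{DL} Section 9 and \cite{DMR} Section 2.3.

Put $\Xb=\Xb(\alpha_1,\ldots,\alpha_r)$ and $X=\Xb\setminus\bigcup_jE_j$. Since the $\alpha_j$ are distinct, the projection to $B_0$ identifies $\Xb$ with
\[
\{go\in\mathcal B\mid g^{-1}F(g)\in\overline{B^-cB^-}\}.
\]
For $J\subseteq R$, let $X_J\subseteq\Xb_J$ be the varieties defined in the same way for $(L_J,c_J)$. We view them inside $L_Jo=P_J^-/B^-$. They are irreducible by \cite{Lu} Proposition 4.8. By \cite{Lu} (1.17), the strata of the normal crossings divisor $\bigcup_jE_j$ are given by
\[
\Xb=\bigsqcup_{J\subseteq R}\ \bigsqcup_{g\in G^F/(P_J^-)^F}gX_J,
\]
where $gX_J$ lies in $E_j$ exactly when $j\notin J$. For fixed $J$, the closures $g\Xb_J$ are pairwise disjoint. We note that the setting of \cite{Lu} includes the Suzuki and Ree groups.

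We shall use the divisors and curves
\[
D_i=\Xb_{R\setminus\{i\}},\qquad Z_i=\Xb_i.
\]
The components of $E_i$ are the $G^F$-translates of $D_i$. The boundary divisors through a point of $gX_J$ are the $gD_j$ with $j\notin J$. The curve $Z_i$ lies in $D_j$ for $j\neq i$, and it meets $E_i$ transversally at the $q_i+1$ points
\begin{equation}\label{eq:points}
vo\quad(v\in V_i^F)\qquad\text{and}\qquad\dot w_io.
\end{equation}

\subsection{Lusztig's coordinates}\label{subsec:coordinates}

The material of this subsection comes from \cite{Lu} Section 2, see also \cite{Mu} Section 1.3. A product $x_1(t_1)\cdots x_r(t_r)$ lies in $B^-c_JB^-$, where $J=\{j\mid t_j\neq0\}$. These products form a closed subset of dimension $r$ of $U\cap\overline{B^-cB^-}$. The latter is isomorphic to an open subset of a Schubert variety of dimension $r$, so the two sets are equal. Hence, on the open subset $\Omega=\Xb\cap Uo$, the equation
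\[
u^{-1}F(u)=x_1(a_1(uo))\cdots x_r(a_r(uo))
\]
defines a morphism $a=(a_1,\ldots,a_r):\Omega\to\mathbb A^r$. It is a base change of the Lang map of $U$, and thus a finite étale $U^F$-torsor. The divisor of $a_j$ on $\Omega$ is $E_j\cap\Omega$.

By \cite{Lu} Theorem 2.6 we have $X\subseteq\Omega$. Therefore $X$ is affine, and $a$ induces $X/U^F\simeq\Gm^r$. Applied to $L_J$, this shows that $X_J$ is affine and lies in $\Omega_J=\Xb_J\cap V_Jo\subseteq\Omega$. In particular, the $G^F$-translates of $\Omega$ cover $\Xb$.

The projection $P_I\to L_I$ induces a $P_I$-equivariant map $P_Io\to L_Io$. This projection commutes with $F$ and kills $x_j(t)$ for $j\notin I$. We obtain a $P_I^F$-equivariant morphism
\[
\rho_I:X\to X_I,
\]
under which the coordinates of $X_I$ pull back to $(a_j)_{j\in I}$. The variety $X_I$ is the one denoted by $S_{P_I}$ in the introduction.

\subsection{A deformed Cartan matrix}

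For $i,j\in R$, define the integer
\[
K_{ji}=(E_j\cdot Z_i).
\]
Let $F$ act on $X_*(T)_{\mathbb Q}$ by composition. Its eigenvalues have absolute value greater than one, so we may put $\eta_i=(F-1)^{-1}\alpha_i^\vee$.

\begin{lemma}\label{lem:cartan}
We have $1+\langle\alpha_i,\eta_i\rangle\neq0$, and
\[
K_{ji}=\begin{cases}
\langle\alpha_j,z_i\rangle&\text{if }j<i,\\
q_i+1&\text{if }j=i,\\
\langle\alpha_j,Fz_i\rangle&\text{if }j>i,
\end{cases}
\qquad\text{where }z_i=\frac{q_i+1}{1+\langle\alpha_i,\eta_i\rangle}\,\eta_i.
\]
In particular, the matrix attached to $(L_I,c_I)$ is $(K_{ji})_{i,j\in I}$. If $G$ is split over $\mathbb F_q$, then $q_i=q$, $z_i=\alpha_i^\vee$ and $Fz_i=q\alpha_i^\vee$.
\end{lemma}

\begin{proof}
The value of $K_{ii}$ follows from \eqref{eq:points}. For $\lambda\in X^*(T)$, put $\mathcal L(\lambda)=G\times^{B^-}k_\lambda$. Let $\mathcal B\to\mathcal B_j$ be the $\mathbb P^1$-bundle attached to $\alpha_j$. Its relative tangent bundle is $\mathcal L(\alpha_j)$. On $\mathcal B\times_{\mathcal B_j}\mathcal B$, the line bundle of twice the diagonal is $\mathcal L(\alpha_j)\boxtimes\mathcal L(\alpha_j)$. Indeed, both have degree two on the fibres of the first projection, and they agree on the diagonal. Writing $f_j:\Xb\to\mathcal B$ for the projection to $B_j$, we get
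\begin{equation}\label{eq:class}
\mathcal O(2E_j)\simeq f_{j-1}^*\mathcal L(\alpha_j)\otimes f_j^*\mathcal L(\alpha_j).
\end{equation}

Define $z\in X_*(T)$ by $\deg(f_0^*\mathcal L(\lambda)|_{Z_i})=\langle\lambda,z\rangle$. On $Z_i$ we have $f_j=f_0$ for $j<i$ and $f_j=F\circ f_0$ for $j\geq i$. The degree of $f_j^*\mathcal L(\lambda)$ on $Z_i$ is accordingly $\langle\lambda,z\rangle$ or $\langle\lambda,Fz\rangle$. By \eqref{eq:class}, the formulas for $j\neq i$ hold with $z$ in place of $z_i$.

The maps $f_{i-1}$ and $f_i$ agree after projection to $\mathcal B_i$. Hence $Fz-z$ is killed by every $\lambda$ orthogonal to $\alpha_i^\vee$, so that $z=m\eta_i$ for some $m\in\mathbb Q$. Now \eqref{eq:class} with $j=i$ gives $q_i+1=m(1+\langle\alpha_i,\eta_i\rangle)$. Thus $z=z_i$.
\end{proof}

Let $e_1,\ldots,e_r$ be the standard basis of $\mathbb Z^r$. Define endomorphisms $\tau_i$ of $\mathbb Z^r$ by
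\begin{equation}\label{eq:tau}
\tau_i(n)=n-n_i\sum_{j\in R}K_{ji}e_j.
\end{equation}
Thus $\tau_i$ fixes the hyperplane $\{n_i=0\}$ pointwise and multiplies the $i$-th coordinate by $-q_i$. It follows that $\det\tau_i=-q_i$, and that $T_i=-\tau_i$ satisfies the Hecke relation $(T_i+1)(T_i-q_i)=0$.

\subsection{The main theorem}

For a fan $\Sigma$ in $\mathbb R^r$, we write $\VV(\Sigma)$ for the toric variety with cocharacter lattice $\mathbb Z^r$. We refer to \cite{Fu} for toric varieties.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For $w\in W^F$, the product $A_w=\tau_{i_1}\cdots\tau_{i_l}$ is the same for all reduced expressions $w=w_{i_1}\cdots w_{i_l}$. The cones
\[
\sigma_{w,J}=\sum_{j\notin J}\mathbb R_{\geq0}\,A_we_j
\]
are indexed bijectively by the pairs $(J,wW_J^F)$ with $J\subseteq R$. They form a complete simplicial fan $\Sigma$.
\item The morphism $a$ extends to $\bar a:\Xb\to\VV(\Sigma)$, and $\bar a$ induces an isomorphism
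\[
\Xb/U^F\xrightarrow{\sim}\VV(\Sigma).
\]
The inverse image of the torus orbit attached to $\sigma_{w,J}$ is, as a set, $U^F\dot wX_J$.
\item Let $I\subseteq R$, and let $\Sigma_I$ be the fan attached to $(L_I,c_I)$. The projection $\pr_I:\mathbb Z^r\to\mathbb Z^I$ defines a toric morphism $\VV(\Sigma)\to\VV(\Sigma_I)$, and $\rho_I$ extends to a $P_I^F$-equivariant morphism $\bar\rho_I:\Xb\to\Xb_I$. The morphism
\[
(\bar\rho_I,\bar a):\Xb/U_I^F\to\Xb_I\times_{\VV(\Sigma_I)}\VV(\Sigma)
\]
is the normalization of the reduced fibre product, and it is an isomorphism above $\Omega_I$.
\item The variety $\Xb/U_I^F$ is locally toric. The cones of $\Sigma$ lying in $\mathbb R^{R\setminus I}$ form a projective fan $\Sigma^I$ in this subspace, and
\[
\bar\rho_I^{\,-1}(X_I)/U_I^F\simeq X_I\times\VV(\Sigma^I).
\]
\end{enumerate}
\end{theorem}

Every rational parabolic subgroup is $G^F$-conjugate to some $P_I$, so the theorem describes all the quotients $\Xb/U_P^F$. It shows for instance that they are Cohen-Macaulay, which is not automatic for quotients by $p$-groups. In the split case, setting $q=1$ in \eqref{eq:tau} turns $\tau_i$ into $s_i$ acting on the coweight lattice, and turns $\Sigma$ into the Coxeter fan.

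As an example, take $G^F=\mathrm{SL}_3(\mathbb F_q)$. Then $\Xb$ is the blow-up of $\mathbb P^2$ at its rational points, and $K_{12}=-1$, $K_{21}=-q$. The rays of $\Sigma$, in cyclic order, are spanned by
\[
(1,0),\quad(0,1),\quad(-1,1),\quad(-1,0),\quad(0,-1),\quad(1,-q).
\]
The surface $\Xb/U^F$ has exactly one singular point, which is of type $A_{q-1}$.

\section{Unipotent quotients of the compactification}\label{sec:proof}

\subsection{Orders of vanishing along the boundary}

For an irreducible boundary divisor $D$ of $\Xb$, put
\[
\nu(D)=(\mathrm{ord}_D\,a_1,\ldots,\mathrm{ord}_D\,a_r)\in\mathbb Z^r.
\]
Since the $a_j$ are $U^F$-invariant, we have $\nu(uD)=\nu(D)$ for $u\in U^F$.

\begin{proposition}\label{prop:orders}
For every reduced expression $w=w_{i_1}\cdots w_{i_l}$ in $W^F$ and every $j\in R$, we have $\nu(\dot wD_j)=\tau_{i_1}\cdots\tau_{i_l}e_j$. In particular $A_w$ is well defined, and $\det A_w=\pm q_{i_1}\cdots q_{i_l}$.
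\end{proposition}

\begin{proof}
Let $A'_w$ be the matrix with columns $\nu(\dot wD_j)$. By Section \ref{subsec:coordinates}, $A'_1$ is the identity. It suffices to prove that $A'_{ww_i}=A'_w\tau_i$ whenever $\ell(ww_i)>\ell(w)$.

For $j\neq i$, the element $\dot w_i$ lies in $L_{R\setminus\{j\}}^F$ and stabilizes $D_j$. So the two matrices have the same $j$-th column.

The divisor of each coordinate function is supported on the boundary and has degree zero on the curve $\dot wZ_i$. Hence
\[
\sum_D(D\cdot\dot wZ_i)\,\nu(D)=0.
\]
For $j\neq i$, the only component of $E_j$ meeting $\dot wZ_i$ is $\dot wD_j$. Its intersection number with this curve is $K_{ji}$, because $E_j$ is $G^F$-stable. By \eqref{eq:points}, the components of $E_i$ contribute
\[
\nu(\dot w\dot w_iD_i)+\sum_{v\in V_i^F}\nu(\dot wvD_i).
\]
The length condition gives $\dot wV_i^F\dot w^{-1}\subseteq U^F$, so each term of the last sum equals $\nu(\dot wD_i)$. We obtain
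\[
A'_{ww_i}e_i=-q_iA'_we_i-\sum_{j\neq i}K_{ji}A'_we_j=A'_w\tau_ie_i.\qedhere
\]
\end{proof}

Thus $\sigma_{w,J}$ is the simplicial cone spanned by the vectors $\nu(D)$ with $D\supseteq\dot wX_J$. In particular, it depends only on $J$ and $wW_J^F$.

\subsection{The case of a Borel subgroup}

\begin{lemma}\label{lem:disjoint}
If the relative interiors of $\sigma_{w,J}$ and $\sigma_{w',J'}$ meet, then $J=J'$ and $wW_J^F=w'W_J^F$.
\end{lemma}

\begin{proof}
The functions $\xi_j=a_j\circ\dot w^{-1}$ form a regular system of parameters at $\dot wo$, and $\xi_j$ is a local equation of $\dot wD_j$. For $\lambda\in\mathbb R^r_{\geq0}$ and a nonzero series $f=\sum_nf_n\xi^n$ in the completed local ring $k[[\xi_1,\ldots,\xi_r]]$, put
\[
v_{w,\lambda}(f)=\min\{\langle n,\lambda\rangle\mid f_n\neq0\}.
\]
A subset of $\mathbb N^r$ has finitely many minimal elements, so this is a continuous function of $\lambda$. When the coordinates of $\lambda$ are linearly independent over $\mathbb Q$, the minimum is attained only once, and $v_{w,\lambda}$ is a valuation. By continuity, it is a valuation for every $\lambda$. We regard it as a valuation of $k(X)$. If $J=\{j\mid\lambda_j=0\}$, its centre on $\Xb$ is cut out by $(\xi_j)_{j\notin J}$, and is therefore the generic point of $\dot wX_J$.

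By Proposition \ref{prop:orders}, we have $v_{w,\lambda}(a^m)=\langle m,A_w\lambda\rangle$ for $m\in\mathbb Z^r$. We claim that every nonzero Laurent polynomial satisfies
\begin{equation}\label{eq:gauss}
v_{w,\lambda}\Bigl(\sum_mg_ma^m\Bigr)=\min\{\langle m,A_w\lambda\rangle\mid g_m\neq0\}.
\end{equation}
If the coordinates of $\lambda$ are linearly independent over $\mathbb Q$, so are those of $A_w\lambda$, since $\det A_w\neq0$. The terms of the sum then have distinct valuations, which gives \eqref{eq:gauss}. The general case follows by continuity.

Now suppose that $A_w\lambda=A_{w'}\lambda'$, where $\lambda,\lambda'\in\mathbb R_{\geq0}^r$ vanish exactly on $J$ and $J'$ respectively. By \eqref{eq:gauss}, the valuations $v_{w,\lambda}$ and $v_{w',\lambda'}$ agree on $k(a_1,\ldots,a_r)=k(X)^{U^F}$. The Galois group permutes transitively the extensions of a valuation to a finite Galois extension, see \cite{Bo} Chapitre VI, \S8, no.~6. Comparing centres, we find $u\in U^F$ with $u\dot wX_J=\dot w'X_{J'}$. The conclusion follows from the Bruhat decomposition.
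\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
The family of cones $\sigma_{w,J}$ is closed under taking faces, and their relative interiors are disjoint by Lemma \ref{lem:disjoint}. The intersection of two of them is then a convex union of common faces, hence a common face. So they form a fan $\Sigma$, indexed as stated.

Let $x\in u\dot wX_J$ with $u\in U^F$. The boundary divisors through $x$ are the $u\dot wD_j$ with $j\notin J$, and $a^m$ has order $\langle m,A_we_j\rangle$ along them. Consequently $a^m$ is regular at $x$ for every lattice point $m$ in the dual cone of $\sigma_{w,J}$. It is invertible at $x$ exactly when $m$ is orthogonal to $\sigma_{w,J}$. This means that the rational map $a:\Xb\dashrightarrow\VV(\Sigma)$ is defined at $x$, and that it sends $x$ into the orbit attached to $\sigma_{w,J}$. We obtain a $U^F$-invariant morphism $\bar a$, together with the description of the inverse images of the orbits.

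Since $\Xb$ is projective and $\bar a$ is dominant, $\bar a$ is surjective and $\Sigma$ is complete. Each set $U^F\dot wX_J$ is affine, being a finite union of affine strata with disjoint closures. The fibres of $\bar a$ are projective and lie in these sets, so $\bar a$ is finite. The induced morphism $\Xb/U^F\to\VV(\Sigma)$ is thus finite and birational. Its target is normal, so it is an isomorphism.
\end{proof}

\subsection{The case of a parabolic subgroup}

We write $\sigma_w=\sigma_{w,\emptyset}$ for the maximal cones.

\begin{lemma}\label{lem:sign}
If $\ell(w_iw)>\ell(w)$, then $\sigma_w$ lies in the half-space $\{n_i\geq0\}$.
\end{lemma}

\begin{proof}
We have $\sigma_{w_iw}=\tau_i\sigma_w$, and therefore
\begin{equation}\label{eq:wall}
\sigma_w\cap\{n_i=0\}\subseteq\sigma_{w_iw}.
\end{equation}
Hence the hyperplane $\{n_i=0\}$ misses the interior of $\sigma_w$, and $\sigma_w$ lies on one side of it.

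We find this side by induction on $\ell(w)$, the case $w=1$ being clear. Write $w=w'w_j$ with $\ell(w')<\ell(w)$. Then $\ell(w_iw')>\ell(w')$, so $\sigma_{w'}\subseteq\{n_i\geq0\}$. If $\sigma_w$ were on the other side, the common facet of $\sigma_w$ and $\sigma_{w'}$ would lie in $\{n_i=0\}$. By \eqref{eq:wall}, it would belong to the three distinct maximal cones $\sigma_{w'}$, $\sigma_w$ and $\sigma_{w_iw}$. This cannot happen in a fan.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3) and (4)]
Let $\tau_i^I$ and $A_v^I$ be the operators attached to $(L_I,c_I)$. By Lemma \ref{lem:cartan}, we have $\pr_I\tau_i=\tau_i^I\pr_I$ for $i\in I$. Write $w\in W^F$ as $vw'$, with $v\in W_I^F$ and $w'$ minimal in $W_I^Fw$. Lemma \ref{lem:sign} gives $\pr_I(\sigma_{w'})\subseteq\mathbb R_{\geq0}^I$, whence
\[
\pr_I(\sigma_w)=\pr_I(A_v\sigma_{w'})\subseteq A_v^I(\mathbb R^I_{\geq0}).
\]
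So $\pr_I$ is a morphism of fans.

The graph of $\rho_I$ lies in $\Xb_I\times_{\VV(\Sigma_I)}\Xb$. This scheme is finite over $\Xb$, by (2) applied to $L_I$. The closure of the graph is therefore finite and birational over the normal variety $\Xb$, hence isomorphic to it. This defines $\bar\rho_I$, which is $P_I^F$-equivariant because $\rho_I$ is.

Let $\mathcal Z$ be the fibre product in (3), and let $f:\Xb/U_I^F\to\mathcal Z$ be the induced morphism. Both sides are finite over $\VV(\Sigma)$, so $f$ is finite. It is equivariant under $V_I^F\simeq U^F/U_I^F$. This group acts transitively on the fibres of $\mathcal Z\to\VV(\Sigma)$, so $f$ is surjective.

Since $\Omega_I$ is finite over the chart $\mathbb A^I\subseteq\VV(\Sigma_I)$, it is closed in the inverse image of this chart in $\Xb_I$. Being dense, it equals that inverse image. Let $\VV'\subseteq\VV(\Sigma)$ be the toric open subset lying over $\mathbb A^I$, and put $\mathcal U=\bar\rho_I^{\,-1}(\Omega_I)/U_I^F$. Then $\mathcal U/V_I^F=\VV'$ by (2). The group $V_I^F$ acts freely on $\Omega_I$, hence on $\mathcal U$. Thus
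\begin{equation}\label{eq:torsor}
f:\mathcal U\to\Omega_I\times_{\mathbb A^I}\VV'
\end{equation}
is a morphism of $V_I^F$-torsors over $\VV'$, and so it is an isomorphism. As $\Xb/U_I^F$ is normal, this proves (3).

The open set $\mathcal U$ is étale over $\VV'$. Its $L_I^F$-translates cover $\Xb/U_I^F$, because those of $\Omega_I$ cover $\Xb_I$. So the quotient is locally toric. Finally, the part of $\VV(\Sigma)$ lying over $\Gm^I$ is $\Gm^I\times\VV(\Sigma^I)$. The variety $\VV(\Sigma^I)$ is projective, being a fibre of $\Xb/U^F\to\VV(\Sigma_I)$. Restricting \eqref{eq:torsor} over $\Gm^I$ completes the proof of (4).
\end{proof}

\subsection{Open stars and Deligne-Lusztig coverings}

Define an involution $j\mapsto j^*$ of $R$ by $w_0w_jw_0=w_{j^*}$. The stratum indexed by $P_I$ is $C_{P_I}=\dot w_0X_{I^*}$, and its open star is $C_{P_I}^*=\bigcup_{J\supseteq I}C_{P_J}$. The next statement contains \eqref{eq:muller}. It also shows that all the coordinates have to be inverted, a point left undetermined in \cite{Mu}.

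\begin{corollary}\label{cor:star}
We have $A_{w_0}e_{j^*}=-\varepsilon_je_j$, where the $\varepsilon_j$ are powers of $p$ with product $|U^F|$. For every $I\subseteq R$, the morphism $(\bar\rho_I,(a_j^{-1})_{j\notin I})$ induces an isomorphism
\[
C_{P_I}^*/U_I^F\xrightarrow{\sim}X_I\times\mathbb A^{R\setminus I}.
\]
For $j\notin I$, the divisor of $a_j^{-1}$ on $C_{P_I}^*$ is $\varepsilon_j\cdot\dot w_0D_{j^*}$. The morphism $C_{P_I}\to X_I$ is a finite universal homeomorphism of degree $|U_I^F|/\prod_{j\notin I}\varepsilon_j$.
\end{corollary}

\begin{proof}
From $A_{w_0}=\tau_iA_{w_iw_0}=A_{w_iw_0}\tau_{i^*}$ we get $\tau_iA_{w_0}=A_{w_0}\tau_{i^*}$. For $i\neq j$, the vector $A_{w_0}e_{j^*}$ is therefore fixed by $\tau_i$, and its $i$-th coordinate vanishes. Its $j$-th coordinate is negative, by Lemma \ref{lem:sign} and the equality $\sigma_{w_0}=\tau_j\sigma_{w_jw_0}$. Since $\det A_{w_0}=\pm|U^F|$, the first assertion follows.

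The cone of $C_{P_I}$ is thus spanned by the $-e_j$ with $j\notin I$. Each $C_{P_J}$ is $U^F$-stable, so $C_{P_I}^*$ is the full inverse image under $\bar a$ of the affine chart of this cone. The isomorphism now follows from Theorem \ref{thm:main} (4), and the divisor of $a_j^{-1}$ is given by Proposition \ref{prop:orders}.

The quotient map is a finite surjection of smooth varieties, so it is flat, of degree $|U_I^F|$. The inverse image of $X_I\times\{0\}$ is $C_{P_I}$ with multiplicity $\prod_{j\notin I}\varepsilon_j$, which gives the degree of $C_{P_I}\to X_I$. This finite morphism is bijective on geometric points, because $U_I^F$ fixes $C_{P_I}$ pointwise.
\end{proof}

We turn to the covering. Choose representatives $\dot s_j$ such that $x_j(t)\in U^-\alpha_j^\vee(t)\dot s_jU^-$ for $t\neq0$, and put $\dot c=\dot s_1\cdots\dot s_r$. Let
\[
Y=\{gU^-\in G/U^-\mid g^{-1}F(g)\in U^-\dot cU^-\}.
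\]
This is a $T^{cF}$-torsor over $X$. Let $\Yb$ be the normalization of $\Xb$ in $Y$, as in \cite{BR2}. The quotient of the open part $Y$ by $U^F$ was studied in \cite{BR1} Section 3.2. Put $\beta_j=s_1\cdots s_{j-1}(\alpha_j)$ and
\[
N'=\Bigl\{n\in\mathbb Z^r\Bigm|\sum_jn_j\beta_j^\vee\in(1-cF)X_*(T)\Bigr\}.
\]

\begin{corollary}\label{cor:cover}
Every connected component of $\Yb/U^F$ is isomorphic to the toric variety with fan $\Sigma$ and cocharacter lattice $N'$. For $I\subseteq R$, the variety $\Yb/U_I^F$ is locally toric, and it is the normalization of $\bigl(\Xb_I\times_{\VV(\Sigma_I)}(\Yb/U^F)\bigr)_{\mathrm{red}}$.
\end{corollary}

\begin{proof}
Define $\theta:\Gm^r\to T$ by $\theta(t)=\prod_j\beta_j^\vee(t_j)$. Then $x_1(t_1)\cdots x_r(t_r)\in U^-\theta(t)\dot cU^-$. For $u\in U$ with $uo\in X$ and for $h\in T$, the point $uhU^-$ therefore lies in $Y$ if and only if $h\cdot cF(h)^{-1}=\theta(a(uo))$. Hence $Y/U^F$ is the diagonalizable group
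\[
\{(t,h)\in\Gm^r\times T\mid\theta(t)=h\cdot cF(h)^{-1}\}.
\]
This group is finite étale over $\Gm^r$, and its identity component is the torus with cocharacter lattice $N'$. The variety $\Yb/U^F$ is normal and finite over $\VV(\Sigma)$, so it is the normalization of $\VV(\Sigma)$ in this group. This gives the first assertion. The others follow from the last three paragraphs of the proof of Theorem \ref{thm:main}, with $\Xb$ and $\VV(\Sigma)$ replaced by $\Yb$ and $\Yb/U^F$.
\end{proof}

\section{Smooth charts and sortable elements}\label{sec:sortable}

In this section $G$ is split over $\mathbb F_q$, so that $W^F=W$ and $w_i=s_i$. The chart of $\VV(\Sigma)$ attached to $\sigma_w$ is smooth, and then isomorphic to $\mathbb A^r$, exactly when $\sigma_w$ is \textit{regular}. This means that the primitive vectors of its rays form a basis of $\mathbb Z^r$.

Reading attached to every Coxeter element $d$ a set of \textit{$d$-sortable} elements of $W$. By \cite{Re} Lemmas 2.4 and 2.5, this set is characterized by the following recursion. The identity is sortable, and if $s$ is the first letter of $d$, then:
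\begin{itemize}
\item when $\ell(sy)<\ell(y)$, the element $y$ is $d$-sortable if and only if $sy$ is $sds$-sortable;
\item when $\ell(sy)>\ell(y)$, the element $y$ is $d$-sortable if and only if it lies in the subgroup generated by the other simple reflections and is $sd$-sortable there.
\end{itemize}
The number of $d$-sortable elements is the Coxeter-Catalan number of $W$, see \cite{Re} Theorem 9.1.

\begin{theorem}\label{thm:sortable}
Assume that $q$ is greater than every coefficient of every positive root in the basis $\Delta$. For $y\in W$, the cone $\sigma_{yw_0}$ is regular if and only if $y$ is $c^{-1}$-sortable.
\end{theorem}

The chart given by $y=1$ is the one in \eqref{eq:muller} for $P=B$.

\subsection{A divisibility property of the rays}

Put $C_{ji}=\langle\alpha_j,\alpha_i^\vee\rangle$. We identify $e_j$ with the $j$-th fundamental coweight, so that $W$ acts on $\mathbb Z^r$. Define endomorphisms $\kappa_i$ of $\mathbb Z[t]^r$ by
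\[
(\kappa_ib)_j=\begin{cases}
b_j-tC_{ji}b_i&\text{if }j<i,\\
-tb_i&\text{if }j=i,\\
b_j-C_{ji}b_i&\text{if }j>i.
\end{cases}
\]
Then $\kappa_i$ specializes to $s_i$ at $t=1$ and to $\tau_i^{-1}$ at $t=1/q$. By Theorem \ref{thm:main} applied to all powers of $F$, the $\kappa_i$ satisfy the braid relations. We may thus put $M_y=\kappa_{i_1}\cdots\kappa_{i_l}$ for any reduced expression $y=s_{i_1}\cdots s_{i_l}$. We have $M_y(1/q)=(A_{y^{-1}})^{-1}$ and $A_{w_0}=A_{y^{-1}}A_{yw_0}$. Corollary \ref{cor:star} then gives
\begin{equation}\label{eq:opposite}
\sigma_{yw_0}=-M_y(1/q)\,\mathbb R^r_{\geq0}.
\end{equation}

\begin{lemma}\label{lem:coherent}
The $i$-th row of $M_y$ has entries in $\mathbb N[t]$ if $\ell(s_iy)>\ell(y)$, and in $-\mathbb N[t]$ otherwise.
\end{lemma}

\begin{proof}
The second case follows from the first, since $\kappa_i$ multiplies the $i$-th coordinate by $-t$. For the first, we use the classical reduction to rank two, as in \cite{Hu} Section 5.4, and argue by induction on $\ell(y)$.

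If $y\neq1$, choose $j$ with $\ell(s_jy)<\ell(y)$. Write $y=vy'$, with $v\in\langle s_i,s_j\rangle$ and $y'$ minimal in $\langle s_i,s_j\rangle y$. By induction, rows $i$ and $j$ of $M_{y'}$ have entries in $\mathbb N[t]$. Put $e=C_{ij}C_{ji}$. The element $v=s_js_is_j\cdots$ has length at most $1,2,3,5$ when $e=0,1,2,3$ respectively.

The $i$-th row of $M_v$ is supported in the columns $i$ and $j$. Let $g\in\mathbb N[t]$ be the $(i,j)$ entry of $\kappa_j$. Its product with the $(j,i)$ entry of $\kappa_i$ is $et$. For $\ell(v)=1,2,3$, the two entries of this row are found to be
\[
(1,\,g),\qquad((e-1)t,\,g),\qquad((e-1)t,\,(e-2)tg).
\]
For $e=3$ and $\ell(v)=4,5$, they are $(t^2,tg)$ and $(t^2,0)$. In every case that occurs they lie in $\mathbb N[t]$. The lemma follows from $M_y=M_vM_{y'}$.
\end{proof}

\begin{lemma}\label{lem:divisible}
Let $q$ be as in Theorem \ref{thm:sortable}. Suppose that $\ell(s_ry)>\ell(y)$, and let $b\neq e_r$ be a column of $M_y$. Then $p$ divides the last coordinate of the primitive vector on the ray through $b(1/q)$.
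\end{lemma}

\begin{proof}
Order the monomials $t^me_i$ by the value of $mr+i$. We first show that, for all $x\in W$ and $j\in R$, either $M_xe_j=e_j$ or the largest monomial of $M_xe_j$ has a negative coefficient.

We use induction on $\ell(x)$. Write $x=s_ix'$ with $\ell(x')<\ell(x)$, and put $b'=M_{x'}e_j$. By Lemma \ref{lem:coherent} we have $b'_i\in\mathbb N[t]$. If $b'_i=0$, then $\kappa_ib'=b'$ and we are done. Otherwise, let $m=\deg b'_i$. The monomial $t^{m+1}e_i$ has a negative coefficient in $\kappa_ib'$. Every larger monomial has the same coefficient in $\kappa_ib'$ as in $b'$. If such a larger monomial occurs, then $b'\neq e_j$ and the induction hypothesis applies. This proves the claim.

We may assume $b_r\neq0$, so that $b$ is not a basis vector. Let $t^me_i$ be its largest monomial, whose coefficient is negative. Since $b_r\in\mathbb N[t]$, we have $i\neq r$. It follows that $\deg b_r<m$, while all coordinates of $b$ have degree at most $m$. So $q^mb(1/q)$ is an integral vector whose last coordinate is divisible by $q$.

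Its $i$-th coordinate is congruent modulo $q$ to the leading coefficient of $b_i$. By Lemma \ref{lem:coherent}, this nonzero coefficient has absolute value at most $|b_i(1)|$. If $b=M_ye_j$, then $b_i(1)=\langle y^{-1}\alpha_i,e_j\rangle$ is a coefficient of a root, so $|b_i(1)|<q$. Hence the $i$-th coordinate is not divisible by $q$. Its $p$-adic valuation is then smaller than that of the last coordinate, which proves the lemma.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:sortable}]
We show that regularity of the cone \eqref{eq:opposite} obeys Reading's recursion for $d=c^{-1}$, whose first letter is $s_r$. The theorem then follows by induction on $r$ and on $\ell(y)$, for all Coxeter elements at once. Note that the hypothesis on $q$ passes to Levi subgroups, and that the cone is regular for $y=1$.

Suppose first that $\ell(s_ry)<\ell(y)$. Let $\kappa'_i$ and $M'_y$ be the operators attached to $s_rcs_r=s_rs_1\cdots s_{r-1}$, written in the same basis. Put $\delta=\mathrm{diag}(1,\ldots,1,t)$. The definitions give $\kappa_r=s_r\delta$ and $\delta\kappa_i=\kappa'_i\delta$ for all $i$. Therefore
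\[
M_y=s_r\,M'_{s_ry}\,\delta.
\]
Here $s_r\in\mathrm{GL}_r(\mathbb Z)$, and $\delta(1/q)$ preserves the positive orthant. So the cone for $(c,y)$ is regular if and only if the cone for $(s_rcs_r,s_ry)$ is.

Suppose now that $\ell(s_ry)>\ell(y)$, and put $I=R\setminus\{r\}$. Let $n^1,\ldots,n^r$ be the primitive vectors along the columns of $M_y(1/q)$. Specializing at $t=1$, we see that $M_ye_j=e_r$ forces $j=r$ and $y\in W_I$. If $y\notin W_I$, Lemma \ref{lem:divisible} applies to every column. Then $p$ divides $\det(n^1,\ldots,n^r)$, and the cone is not regular.

If $y\in W_I$, then $n^r=e_r$, and
\[
\det(n^1,\ldots,n^r)=\det(\pr_In^1,\ldots,\pr_In^{r-1}).
\]
This integer divides $\det A_{yw_0}$, so it is a power of $p$ up to sign. For $j<r$, the vector $\pr_In^j$ is not divisible by $p$, by Lemma \ref{lem:divisible}. It is therefore primitive. These vectors lie along the columns of the matrix $M_y(1/q)$ attached to $(L_I,c_I)$. Hence the cone for $(c,y)$ is regular if and only if the cone for $(c_I,y)$ is.
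\end{proof}

\begin{remark}
Some hypothesis on $q$ is needed. Take $G^F=\mathrm{Sp}_4(\mathbb F_2)$ with $\alpha_1$ long, so that $K_{12}=K_{21}=-2$. The rays of $\Sigma$ are spanned by
\[
(1,0),\ (0,1),\ (-1,1),\ (-2,1),\ (-1,0),\ (0,-1),\ (1,-2),\ (1,-1).
\]
All eight maximal cones are regular, whereas there are six sortable elements. For the excluded values of $q$ and for twisted groups, regularity can be decided from the matrices $A_w$, but we do not give a closed description.
\end{remark}

\section{Arbitrary Deligne-Lusztig varieties}\label{sec:converse}

We return to an arbitrary Steinberg endomorphism. Recall that a Noetherian domain $A$ is a \textit{splinter} if it is a direct summand, as an $A$-module, of every domain which contains $A$ and is finite over it. Regular local rings of characteristic $p$ are splinters by \cite{Ho}.

\begin{theorem}\label{thm:converse}
Assume that $W^F$ is irreducible. Let $P\neq G$ be a rational parabolic subgroup, and let $\bg$ be any sequence of simple roots. The following are equivalent.
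\begin{enumerate}
\item No two terms of $\bg$ lie in the same $\phi$-orbit.
\item The variety $\Xb(\bg)/U_P^F$ is locally toric.
\item The completed local rings of $\Xb(\bg)/U_P^F$ at closed points are splinters.
\end{enumerate}
\end{theorem}

The obstruction comes from the following lemma, where $x=(o,\ldots,o)\in\Xb(\bg)$.

\begin{lemma}\label{lem:wild}
Suppose that two terms of $\bg$ lie in $\Delta_i$. Let $H$ be a group with $(U^-\cap L_i)^F\subseteq H\subseteq(U^-)^F$, and let $\mathcal O$ be the completed local ring of $\Xb(\bg)$ at $x$. Then $\mathcal O^H$ is not a splinter.
\end{lemma}

\begin{proof}
Let $\chi:U^-\to\prod_{\alpha\in\Delta_i}U_{-\alpha}\simeq\mathbb G_a^{\Delta_i}$ be the quotient by the remaining root subgroups. The endomorphism $F$ permutes the factors of the target cyclically. The target has nonzero $F$-fixed elements, and all coordinates of such an element are nonzero. These elements lift to $(U^-\cap L_i)^F$ by Lang's theorem. Hence the normal subgroup $H'=H\cap\ker\chi$ has index divisible by $p$ in $H$. Moreover, every $u\in H\setminus H'$ projects to a regular unipotent element of $L_i$. So $o$ is the only fixed point of $u$ in $P_i^-/B^-$, see \cite{St} Lemma 3.2.

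Let $\gamma_m,\gamma_{m'}\in\Delta_i$ with $m\neq m'$. The intersection of the $E_j$ with $j\neq m,m'$ is a smooth surface. Let $S$ be its connected component through $x$. At a point of $S$, all the $B_j$ have the same image in $G/P_i^-$, and this image is fixed by $F$. It is thus constant on $S$, so that all the $B_j$ lie in $P_i^-/B^-$. It follows that $x$ is the only point of $S$ fixed by $u\in H\setminus H'$. A divisor of $\Xb(\bg)$ through $x$ meets $S$ in dimension at least one. Therefore the fixed locus of $u$ has codimension at least two at $x$.

Consequently, $H'$ contains the kernel of the action of $H$ on $\mathcal O$, as well as the inertia group of every prime of height one. The extension of normal local domains
\[
A=\mathcal O^H\subseteq A'=\mathcal O^{H'}
\]
is thus generically Galois with group $H/H'$, and it is étale in codimension one.

We conclude by the argument of \cite{CST} Corollary 2.11. The inverse different of $A'$ over $A$ is $A'$, so every $A$-linear map $A'\to A$ has the form $z\mapsto\mathrm{Tr}(bz)$ with $b\in A'$. The group $H/H'$ has order divisible by $p$ and acts trivially on the residue field. Hence $\mathrm{Tr}(A')$ lies in the maximal ideal of $A$, and no such map sends $1$ to $1$.
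\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Assume (1). For a suitable choice of $c$ and $J$, we have $\bg=(\alpha_j)_{j\in J}$, and $\Xb(\bg)$ is the disjoint union of the $g\Xb_J$. Each component of its quotient by $U_P^F$ is isomorphic to $\Xb_J/(U_Q\cap P_J^-)^F$, for some $G^F$-conjugate $Q$ of $P$. The group acts through its image in $L_J$. The image of $U_Q\cap P_J^-$ in $L_J$ is the unipotent radical of a rational parabolic subgroup, and the kernel is connected, see \cite{DM} Proposition 2.1. By Lang's theorem, the map onto this radical is surjective on $F$-fixed points. Theorem \ref{thm:main} (4) for $L_J$ now gives (2).

Assume (2). Each completed local ring $A$ is then the completion of the algebra of a monoid $\mathbb N^e\cap\Lambda$, where $\Lambda$ is a subgroup of $\mathbb Z^e$. So $A$ is a direct summand of the power series ring $A_1$ in $e$ variables. Let $A'$ be a finite extension domain of $A$, embedded in an algebraic closure of the fraction field of $A_1$. Since $A_1$ is a splinter, there is a retraction $A_1[A']\to A_1$. The composite $A'\to A_1[A']\to A_1\to A$ is a retraction onto $A$, which proves (3).

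Finally, suppose that two terms of $\bg$ lie in $\Delta_i$. We show that (3) fails. We may take $P=P_I$ with $I\neq R$. The reflection representation of $W^F$ is irreducible, so it is spanned by the roots of the conjugates of $w_i$. Hence there is $w\in W^F$ with $ww_iw^{-1}\notin W_I$. After replacing $w$ by $ww_i$ if necessary, we have $w(-\Delta_i)\subseteq\Phi^+$. This set is a single $\phi$-orbit and is not contained in $\Phi_I$, so it is disjoint from $\Phi_I$. It follows that $U^-\cap L_i\subseteq\dot w^{-1}U_I\dot w$.

The stabilizer $H$ of $x$ in $\dot w^{-1}U_I^F\dot w$ therefore satisfies the hypothesis of Lemma \ref{lem:wild}. The completed local ring of $\Xb(\bg)/U_I^F$ at the image of $\dot wx$ is isomorphic to $\mathcal O^H$, and it is not a splinter.
\end{proof}

\begin{remark}
For $P=B$ one can take $w=w_0$ in the last step. So, as soon as a $\phi$-orbit is repeated, $\Xb(\bg)/U^F$ is singular at the image of the point $(B,\ldots,B)$, and even the local statement \eqref{eq:muller} fails.

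If $W^F$ is reducible, both $\Xb(\bg)$ and $U_P^F$ are products over its irreducible components. The same proof then applies, with condition (1) imposed only on the components where $U_P$ is nontrivial.
\end{remark}

\end{document}
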